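\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\let\mc\mathcal
\let\om\omega
\let\la\lambda
\let\der\partial
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Characteristic variety for arbitrary weights]
{Characteristic variety of the Gauss-Manin differential equations for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko identified the characteristic variety of the Gauss-Manin equations of a family of parallelly transported hyperplanes with an irreducible Lagrangian variety, for generic weights and off the discriminant. We remove both assumptions.

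Off the discriminant, for all nonzero weights, we find the joint eigenvectors, the irreducible components, their multiplicities, and defining polynomials in involution. The components are labeled by flats and are determined combinatorially. The multiplicities are given by a Segre class and are not determined by the matroid and the weights. On every stratum of the discriminant, for all complex weights, the characteristic variety is the image of the critical set of the master function on a wonderful compactification.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Consider hyperplanes $g_j(t)+z_j=0$ in $\C^k$ with weights $a_j$, $j\in J=\{1,\dots,n\}$. Their hypergeometric integrals satisfy the Gauss-Manin equations $\kappa\,\der I/\der z_j=K_jI$. Like the KZ equations and the quantum differential equations, this system is flat for every $\kappa$. Its characteristic variety $\Spec_a$ consists of the pairs $(x,p)$ such that $p$ is a joint eigenvalue of $K_1(x),\dots,K_n(x)$.

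Let $Y\subset\C^n$ be the image of $(g_1,\dots,g_n)$. Varchenko proved in \cite[Theorem 5.1]{V3}, extending \cite{V2}, that for {\it generic} $a$ and {\it off the discriminant} $\Delta$ the characteristic variety coincides with
\[
L_J=\{(x,p)\ |\ p\in Y^\perp,\ p_1\cdots p_n\ne0,\ (x_j-a_j/p_j)_{j\in J}\in Y\}.
\]
The results of \cite{V3} give the same conclusion for the so-called unbalanced weights. Points of $\Delta$ were studied in \cite{V1}, again under assumptions on the weights. The arrangements that come from KZ equations \cite{SV} usually lie on the discriminant and have special weights. In this paper we describe the characteristic variety without these assumptions.

In Sections \ref{s2} and \ref{s3}, we collect the facts that we need about arrangements and the operators $K_j$.

In Section \ref{s4}, we take any $a\in(\C^\times)^n$ and work off $\Delta$. Let $M$ be the matroid of $(g_j)$. Our first main result, Theorem \ref{main1}, lists all joint eigenvectors. It shows that $\Spec_a$ is a union of Lagrangian varieties $L_F$, where $F$ runs through the flats such that every connected component of $M/F$ has total weight zero. We deduce the irreducible components, the exact set of weights for which Varchenko's description holds, and polynomial equations in involution.

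In Section \ref{s5}, we allow any $a\in\C^n$ and any stratum of $\Delta$. Our second main result, Theorem \ref{main2}, says that the joint eigenvalues come exactly from the critical points on the wonderful compactification.

In Section \ref{s6}, we prove our third main result, Theorem \ref{main3}, which gives the multiplicity of each component $L_F$. One might expect a product of Crapo's beta invariants. This is a lower bound, and we determine when it is attained. Two examples show that the $K_j(x)$ can have Jordan blocks for all $x$, and that no formula in terms of the matroid and the weights exists.

\smallskip
Several of our tools are known. Critical points were studied on normal crossing compactifications by Silvotti \cite{Si} and Huh \cite{H}, and were related there to the Aomoto complex by Dimca \cite{D}. The equations of Section \ref{sEq} are modeled on the logarithmic ideal of \cite{OT2, CDFV}. The condition of zero total weight appears in \cite[Section 2]{CDFV}, in the description of the closure of the universal critical set; compare also the relative characteristic cycles in \cite{W}. Lemma \ref{integral} is in the spirit of Teissier's idealistic Bertini theorem \cite{T}.

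\section{Arrangements}\label{s2}

\subsection{Singular vectors}
For a vector $a=(a_j)$ and a set of indices $S$, we write $a(S)=\sum_{j\in S}a_j$, $a^S=\prod_{j\in S}a_j$ and $a_S=(a_j)_{j\in S}$.

Let $(\ell_j)$ be finitely many nonconstant affine functions on $\C^r$ whose linear parts span $(\C^r)^*$. Proportional functions are allowed. Matroid terms refer to the linear parts. For a circuit $C$, let $(\la_i^C)_{i\in C}$ be the coefficients of a nontrivial relation among the linear parts. A spanning set $S$ of size $r+1$ contains a unique circuit $C$, and $S-i$ is a basis exactly when $i\in C$. We call $(S,C)$ an {\it extended basis}.

Let $U$ be the complement of the hyperplanes $\ell_j=0$, and $\mc A^\bullet$ the algebra generated by the forms $d\log\ell_j$. Complex weights $a_j$ define the master function $\Phi=\sum a_j\log\ell_j$ and the form $\om=d\Phi$. Put
\[
H_a=\mc A^r/\om\wedge\mc A^{r-1},\qquad \Sing_a=H_a^*.
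\]
The space $\mc A^r$ is spanned by the forms $\phi_I=dt_1\wedge\dots\wedge dt_r/\ell^I$, where $I$ is a basis. By the Orlik-Solomon presentation \cite{OT1}, the defining relations of $H_a$ are
\begin{equation}\label{rel}
\sum_{i\in C}\la^C_i\phi_{S-i}=0,\qquad\quad \sum_{j:\,y_j\ne0}a_jy_j\phi_{I'\cup j}=0 .
\end{equation}
In the first relation, $(S,C)$ is an extended basis with $\sum\la_i^C\ell_i=0$. In the second, $I'$ is an independent set of size $r-1$, and $y_j$ is the value of $d\ell_j$ on a nonzero vector annihilated by all $d\ell_i$, $i\in I'$.

If all $a_j\neq0$, we describe a functional $v$ by the coordinates $v_I=a^I\langle\phi_I,v\rangle$. Then $\Sing_a$ is defined by
\begin{align}
&\sum_{i\in C}\la_i^Ca_iv_{S-i}=0\qquad\text{whenever }\sum\la_i^C\ell_i=0,\label{OS}\\
&\sum_{j:\,y_j\ne0}y_jv_{I'\cup j}=0.\label{sing}
\end{align}

An edge is {\it dense} if the functions vanishing on it form a connected matroid. Its weight is the sum of their weights.

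\begin{thm}[\cite{SV,Y,OT2,Si}]\label{known}
If no dense edge has weight zero, then $\dim\Sing_a=|\chi(U)|$. For generic $a$, the function $\Phi$ has $|\chi(U)|$ critical points, all nondegenerate.
\end{thm}

\subsection{Central arrangements}
Let the $\ell_j$ be linear. We denote the collection, its index set and its matroid by one letter $N$. We write $\Sing_aN$ for its space of singular vectors and $U_N\subset\PP^{r-1}$ for its projective complement. The number $\beta(N)=(-1)^{r-1}\chi(U_N)$ is nonnegative, and it is positive if and only if $N$ is connected \cite{C}. For a flat $F$, the contraction $N/F$ consists of the $\ell_j$, $j\notin F$, restricted to the common kernel of the $\ell_i$, $i\in F$.

We call $N$ {\it neutral} if each of its connected components has total weight zero. The empty collection is neutral, with $\Sing_a=\C$.

\begin{lem}\label{neutral}
We have $\Sing_aN\ne0$ if and only if $N$ is neutral. If $N$ is connected and neutral, then $\dim\Sing_aN\geq\beta(N)$. If $a(N)=0$ and $b\in N$, then $\Sing_aN$ is isomorphic to the space of singular vectors of the affine arrangement induced on $\ell_b=1$.
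\end{lem}

\begin{proof}
Contraction with the Euler vector field is a homotopy between $a(N)$ and $0$ on $(\mc A^\bullet,\om\wedge)$. So $H_a=0$ if $a(N)\neq0$. Let $a(N)=0$. Then $\mc A=\bar{\mc A}\oplus d\log\ell_b\wedge\bar{\mc A}$ and $\om\in\bar{\mc A}$, where $\bar{\mc A}$ is the algebra of the affine arrangement. This proves the last statement. Theorem \ref{known} and semicontinuity give $\dim H_a\geq\beta(N)$. Finally, $H_a$ is the tensor product of the corresponding spaces of the components.
\end{proof}

\subsection{Wonderful compactification, see \cite{DP}}\label{sW}
Blow up all edges of $N$ in $\PP^{r-1}$ in the order of increasing dimension. The result is a smooth projective variety $W_N$ in which $D=W_N-U_N$ is a normal crossing divisor. Its components $D_G$ are labeled by the nonempty proper flats. We write $\Omega^i_{\log}=\Omega^i(\log D)$.

The strata of $(W_N,D)$ are labeled by chains of flats
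\begin{equation}\label{chain}
\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_s=N,
\end{equation}
and the stratum of a chain is $\prod_iU_{G_i/G_{i-1}}$. Choose $b_i\in G_i-G_{i-1}$. Near the stratum, $u_i=\ell_{b_i}/\ell_{b_{i+1}}$ is a local equation of $D_{G_i}$. The ratios $\ell_j/\ell_{b_i}$, $j\in G_i-G_{i-1}$, are invertible there and restrict to the same ratios on $U_{G_i/G_{i-1}}$. If $s=r$, these ratios are polynomials in $u_1,\dots,u_{r-1}$. The set where none of them vanishes is a chart, and such charts cover $W_N$.

In particular, $\mc A^i$ generates $\Omega^i_{\log}$ at every point. Also, $[1/\ell_j]_{j\in N}$ extends to a morphism
\[
\rho:W_N\to\PP^{|N|-1}.
\]
By \cite{ESV},
\begin{equation}\label{ESV}
H^0(W_N,\Omega^i_{\log})=\bar{\mc A}^i,\qquad H^q(W_N,\Omega^i_{\log})=0\quad\text{for }q>0 .
\end{equation}
Here and in the preceding paragraph the forms are those of the affine arrangement $\ell_b=1$, whose complement is $U_N$.

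\section{Family of parallelly transported hyperplanes}\label{s3}

\subsection{Discriminant and its strata}
Let $M=(g_j)_{j\in J}$ be nonzero linear functions spanning $(\C^k)^*$, and put $f_j=g_j+z_j$. For $x\in\C^n$, the arrangement $(g_j+x_j)$ has complement $U(x)$ and spaces $\mc A^\bullet(x)$, $H_a(x)$, $\Sing_a(x)$. Note that $Y^\perp=\{p\ |\ \sum p_jg_j=0\}$.

For a circuit $C$, put $f_C=\sum_{i\in C}\la_i^Cz_i=\sum_{i\in C}\la^C_if_i$. The discriminant $\Delta$ is the union of the hyperplanes $f_C=0$. For $x\notin\Delta$ the arrangement has normal crossings. Hence
\begin{equation}\label{dim}
\dim\Sing_a(x)=|\chi(U(x))|\qquad\text{for }x\notin\Delta,\ a\in(\C^\times)^n .
\end{equation}

For a linear subspace $X\subset\C^n$, let $X^\circ$ be the complement in $X$ of the hyperplanes $f_C=0$ that do not contain $X$. The set $\C^n-\Delta$ and all strata of $\Delta$ have this form.

The {\it cone} $\hat M(x)$ consists of $\ell_0=t_0$ and $\ell_j=g_j+x_jt_0$, $j\in J$. We give $\ell_0$ the weight $a_0=-a(J)$. The matroid of the cone is the same for all $x\in X^\circ$.

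\subsection{Gauss-Manin operators}
Let $V^*$ be the space with a basis of symbols $\phi_I$, where $I$ is a basis of $M$. By \eqref{rel}, $\Sing_a(x)$ is a subspace of $V$ that does not depend on $x\in X^\circ$. For a circuit $C$, define $L_C:V\to V$ by
\[
L_C^*\phi_{S-j}=\frac{a_j}{\la_j^C}\sum_{i\in C}\la_i^C\phi_{S-i}
\]
for extended bases $(S,C)$ and $j\in C$, and by $L_C^*\phi_I=0$ for all other $I$. By Cramer's rule, this is the operator of \cite[Section 3.4]{V3} in a rescaled basis. For $\xi\in X$ and $x\in X^\circ$, put
\[
K_\xi(x)=\sum_{C:\ f_C|_X\ne0}\frac{f_C(\xi)}{f_C(x)}\,L_C .
\]
For $X=\C^n$, the coordinate vectors $\xi$ give the operators $K_j$. For other $X$, we get the naive geometric Hamiltonians of \cite{V1}.

For a basis $I$, let $\xi^I$ be the vector of $\xi+Y$ whose coordinates in $I$ vanish. If $C$ is the circuit in $S=I\cup j$, then $\xi^I_j=f_C(\xi)/\la^C_j$. Moreover, $\sum_i\la_i^C\phi_{S-i}=f_C(x)\phi_I/f_j$ on $U(x)$. Therefore
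\begin{equation}\label{K}
K_\xi(x)^*\phi_I=\Big(\sum_{j\notin I}\frac{a_j\xi_j^I}{f_j}\Big)\phi_I\qquad\text{in }\mc A^k(x).
\end{equation}
The factor in parentheses is the derivative of $\Phi=\sum a_j\log f_j$ along $\xi$ with the $f_i$, $i\in I$, held fixed. So the integrals of $e^{\Phi/\kappa}\phi_I$ satisfy the equations $\kappa\,\der_\xi I=K_\xi I$ on $X^\circ$. The {\it characteristic variety} of these equations is
\[
\Spec_{X,a}=\{(x,p)\in X^\circ\times X^*\ |\ \exists\, v\in\Sing_a(x)-\{0\}:\ K_\xi(x)v=p(\xi)v\ \ \forall\xi\in X\}.
\]
We write $\Spec_a$ if $X=\C^n$. A {\it root subspace} is a joint generalized eigenspace in $\Sing_a(x)$.

\section{Characteristic variety off the discriminant}\label{s4}

In this section $a\in(\C^\times)^n$ is arbitrary. We assume that every $j$ lies in a circuit. Otherwise $\chi(U(x))=0$, and $\Spec_a$ is empty by \eqref{dim}.

\subsection{Lagrangian varieties and eigenvectors}
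For $F\subset J$, put
\[
L_F=\Big\{(x,p)\in\C^n\times Y^\perp\ \Big|\ \supp p=F,\ \ f_C(x)=\sum_{i\in C}\frac{\la_i^Ca_i}{p_i}\ \text{ for all circuits }C\subset F\Big\}.
\]
The vectors $\la^C$, $C\subset F$, span $Y_F^\perp=Y^\perp\cap\C^F$. So the equations say that $x_F-a_F/p_F$ annihilates $Y_F^\perp$. The set $L_F$ is nonempty if and only if $F$ is a union of circuits. In that case it is an affine bundle over an open subset of $Y^\perp_F$, irreducible of dimension $n$. It is the product of the Lagrangian variety of \cite{V3} for the subfamily $F$ and the zero section of $T^*\C^{J-F}$.

\begin{thm}\label{main1}
Let $x\notin\Delta$, $p\in(\C^n)^*$ and $F=\supp p$. Then $(x,p)\in\Spec_a$ if and only if $F$ is a flat, $M/F$ is neutral, and $(x,p)\in L_F$.

In that case the joint eigenspace is isomorphic to $\Sing_a(M/F)$. The eigenvector corresponding to $v'\in\Sing_a(M/F)$ has the coordinates
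\begin{equation}\label{vec}
v_I=\begin{cases}p^{I\cap F}\,v'_{I-F}&\text{if $I\cap F$ is a basis of $F$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{main1}}
We have $K_\xi=0$ for $\xi\in Y$, and $\C^n=Y\oplus\C^{J-I}$ for every basis $I$. Hence a nonzero $v\in V$ is an eigenvector with eigenvalue $p$ if and only if $p\in Y^\perp$ and $\langle\phi_I,K_jv-p_jv\rangle=0$ for all $I$ and $j\notin I$. The latter equations read
\begin{equation}\label{eig}
f_C(x)\,p_j\,v_{S-j}=\sum_{i\in C}\la_i^Ca_iv_{S-i}
\end{equation}
for all extended bases $(S,C)$ and $j\in C$. Since $f_C(x)\neq0$, they imply
\begin{equation}\label{exch}
p_jv_{S-j}=p_iv_{S-i},\qquad i,j\in C.
\end{equation}

Call a basis $I$ {\it adapted} if $I\cap F$ is a basis of $F$. Let $v$ be an eigenvector and $v_I\ne0$. For $j\notin I$, let $C$ be the circuit in $S=I\cup j$. If $j\in F$, then \eqref{exch} gives $C\subset F$. Thus $I$ is adapted.

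Suppose that some $j\notin F$ lies in the span of $F$. Then $j\notin I$ and $C-j\subset F$. By \eqref{exch}, $v_{S-i}=0$ for $i\in C-j$. Now \eqref{eig} gives $\la^C_ja_jv_I=0$, a contradiction. Thus $F$ is a flat.

The adapted bases are the unions of a basis of $F$ and a basis of $M/F$. Any two bases of $F$ are connected by single exchanges. So \eqref{exch} shows that $v_I/p^{I\cap F}$ depends only on $I-F$. Thus $v$ has the form \eqref{vec} for some numbers $v'$, not all zero.

It remains to rewrite \eqref{eig} and \eqref{sing} for such a vector, when $F$ is a flat and $p\in Y^\perp$. Conditions \eqref{OS} are absent, since $x\notin\Delta$. An equation that involves no adapted basis is trivial. The others are of four kinds.

(a) Equation \eqref{eig} with $C\subset F$. All the bases $S-i$, $i\in C$, are adapted, and the equation is
\[
p^{S\cap F}\,v'_{S-F}\Big(f_C(x)-\sum_{i\in C}\la_i^Ca_i/p_i\Big)=0 .
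\]
Every pair of a circuit of $F$ and a basis of $M/F$ occurs. So these equations say that $(x,p)\in L_F$.

(b) Equation \eqref{eig} with $C\not\subset F$. Then $S\cap F$ is a basis of $F$, and $S-i$ is adapted exactly for $i\in C-F$. The left side vanishes for every $j\in C$. The equation becomes $\sum_{i\in C-F}\la_i^Ca_iv'_{S-F-i}=0$. These are the conditions \eqref{OS} for the central arrangement $M/F$, and all of them occur.

(c) Equation \eqref{sing} where $I'\cap F$ is a basis of $F$. Then $y_F=0$, and we get exactly the conditions \eqref{sing} for $M/F$.

(d) Equation \eqref{sing} where $I'-F$ is a basis of $M/F$. Its left side is $p^{I'\cap F}v'_{I'-F}\sum_{j\in F}y_jp_j$. This vanishes, since $y\in Y$ and $p\in Y^\perp$.

So $v$ is a singular eigenvector if and only if $(x,p)\in L_F$ and $v'\in\Sing_a(M/F)$. Lemma \ref{neutral} completes the proof.\qed

\subsection{Irreducible components}
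Let $F$ be a union of circuits. Two elements $i,j\in F$ lie in the same {\it series class} of $F$ if $p_i$ and $p_j$ are proportional on $Y_F^\perp$; equivalently, if they lie in the same circuits of $F$. We call $F$ {\it active} if every circuit of $F$ contains a series class of nonzero total weight. The empty set is active.

\begin{cor}\label{comp}
The irreducible components of $\Spec_a$ are the closures $\Lambda_F$ of the sets $L_F\cap\{x\notin\Delta\}$, where $F$ runs through the active flats with $M/F$ neutral.
\end{cor}

\begin{proof}
The nonempty sets $L_F$ are disjoint and irreducible of the same dimension. So we only have to decide when some $f_C$ vanishes identically on $L_F$. This cannot happen for $C\not\subset F$, since the $x_j$, $j\notin F$, are free. A circuit $C\subset F$ is a union of series classes $T$, and $\la_i^C/p_i$ is the same for all $i\in T$. Choosing $i_T\in T$, we get $f_C=\sum_{T\subset C}a(T)\la^C_{i_T}/p_{i_T}$ on $L_F$. Reciprocals of pairwise nonproportional linear functions are linearly independent. So this sum vanishes identically exactly when all $a(T)=0$.
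\end{proof}

The {\it dual arrangement} $M^*$ consists of the functions $p_j$ on $Y^\perp$. Its flats are the sets $E=J-F$, where $F$ is a union of circuits. The restriction $M^*|E$ is dual to $M/F$, so these two matroids have the same connected components.

\begin{cor}\label{sharp}
The equality $\Spec_a=L_J\cap\{x\notin\Delta\}$ holds if and only if no dense edge of the dual arrangement has weight zero.
\end{cor}

\begin{proof}
Suppose that $F\ne J$ contributes to $\Spec_a$. Then any component of $M/F$ is a connected flat of $M^*$ of weight zero.

Conversely, let $N$ be such a flat, and put $F=J-N$. Since $|N|\geq2$, the connected matroid $M/F$ has no loops. So $F$ is a flat. Let $x\notin\Delta$. If $F=\emptyset$, then $(x,0)\in\Spec_a$. Otherwise the cone of the subfamily $F$ is connected, because $C\cup0$ is a circuit of it for every circuit $C\subset F$. Thus this subfamily has nonzero singular vectors, and its commuting operators $K_j$ have a joint eigenvector.

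By Theorem \ref{main1}, there is a flat $F'\subset F$ such that $F/F'$ is neutral and $L_{F'}$ has a point over $x$. Each component of $M/F'$ is a union of components of $F/F'$ and of $M/F$. So $M/F'$ is neutral, and $F'\neq J$ contributes to $\Spec_a$.
\end{proof}

\begin{rem}
For $x\notin\Delta$, a weight is unbalanced if $a(J-F)\ne0$ for all flats $F\ne J$ that are unions of circuits. By Corollary \ref{sharp}, only the flats with $M/F$ connected matter.
\end{rem}

\subsection{Polynomials in involution}\label{sEq}
A polynomial vector field $\theta$ on $Y^\perp$ is {\it logarithmic} if $p_j$ divides $\theta(p_j)$ for all $j$. It defines the polynomial
\[
P_\theta(x,p)=\sum_{j\in J}\big(x_j\theta(p_j)-a_j\theta(p_j)/p_j\big)
\]
on $(\C^n/Y)\times Y^\perp=T^*Y^\perp$.

\begin{thm}\label{eqs}
The variety $\Spec_a$ is the common zero set of the polynomials $P_\theta$ in $(\C^n-\Delta)\times Y^\perp$. Their Poisson brackets are $\{P_\theta,P_{\theta'}\}=P_{[\theta,\theta']}$.
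\end{thm}

\begin{proof}
We have $P_\theta=\theta\big(\sum x_jp_j-\sum a_j\log p_j\big)$ and $\{P_\theta,P_{\theta'}\}=\theta P_{\theta'}-\theta'P_\theta$. This gives the brackets.

Fix $p\in Y^\perp$ with support $F$, and put $E=J-F$. The value $\gamma$ of $\theta$ at $p$ lies in $Y_F^\perp$. For $j\in E$, let $c_j$ be the value of $\theta(p_j)/p_j$ at $p$. Take a circuit relation $\sum\mu_jp_j=0$ of $M^*|E$, apply $\theta$, and differentiate at $p$. We get $\sum\mu_jc_j\,dp_j=0$. So $c_j$ is constant on circuits, and has a constant value $c_N$ on each component $N$ of $M^*|E$. Thus
\[
P_\theta(x,p)=\sum_{j\in F}\gamma_j(x_j-a_j/p_j)-\sum_Nc_N\,a(N).
\]
All values of $\gamma$ and $(c_N)$ occur. Indeed, $Y^\perp/Y_F^\perp$ is a direct sum indexed by the components. So there is an affine vector field $\theta_0$ with any prescribed value in $Y_F^\perp$ at $p$ and with $\theta_0(p_j)=c_Np_j$ for $j\in N$. The field $p^F\theta_0$ is logarithmic.

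Hence all $P_\theta$ vanish at $(x,p)$ if and only if $(x,p)\in L_F$ and all $a(N)=0$. The last condition excludes one-element components, so it forces $F$ to be a flat. Now apply Theorem \ref{main1}.
\end{proof}

\section{Characteristic variety on a stratum of the discriminant}\label{s5}

In this section $X\subset\C^n$ is any linear subspace and $a\in\C^n$ is arbitrary. Zero weights are allowed.

\subsection{Completed critical set}
The matroid of $\hat M(x)$ is constant on $X^\circ$, so the blow-ups of Section \ref{sW} can be performed in the family. We get a smooth projective morphism $\mc W\to X^\circ$ with fibers $W_x=W_{\hat M(x)}\supset U(x)$ and charts $(x,u)$. The full differential $\tilde\om=d\Phi$ is a logarithmic form on $\mc W$. Its restriction to $W_x$ is $\om$.

Let $Z_x\subset W_x$ be the zero scheme of $\om$ as a section of $\Omega^1_{\log}$. At a point $w\in Z_x$, the covector $\tilde\om(w)$ comes from the base. We denote it by $\eta(w)\in X^*$. For $w\in U(x)$, it is the restriction of $(a_j/f_j(w))_{j\in J}$ to $X$.

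Since $Z_x$ is projective, $\eta$ is constant on its connected components. So for $p\in\eta(Z_x)$ the set $O_p=(W_x-Z_x)\cup\eta^{-1}(p)$ is open. Let $\mc K$ be the complex of sheaves $(\Omega^\bullet_{\log},\om\wedge)$ on $W_x$.

\begin{thm}\label{main2}
We have
\[
\Spec_{X,a}=\{(x,\eta(w))\ |\ x\in X^\circ,\ w\in Z_x\}.
\]
Evaluation of logarithmic $k$-forms at $w\in Z_x$ is a nonzero singular eigenvector with eigenvalue $\eta(w)$. The space $\Sing_a(x)$ is preserved by the operators $K_\xi(x)$ and is the direct sum of its root subspaces. The root subspace of $p$ is dual to the hypercohomology $\mathbb H^k(O_p,\mc K)$.
\end{thm}

\begin{proof}
Fix $\xi\in X$ and $\mu\in\C$. Pull $\mc W$ back to the curve $\tau\mapsto x+\tau\xi$. Let $\mc T$ be the logarithmic cotangent bundle of the resulting total space, restricted to $W_x$. It is an extension of $\Omega^1_{\log}$ by $\mc O\,d\tau$. The section $\sigma=\tilde\om-\mu\,d\tau$ of $\mc T$ vanishes at $w$ if and only if $w\in Z_x$ and $\eta(w)(\xi)=\mu$.

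The form $\phi_I$ is a constant multiple of $\bigwedge_{i\in I}d\log f_i$. So it lifts to a section $\tilde\phi_I$ of $\wedge^k\mc T$. In the coordinates $\tau$ and $f_i$, $i\in I$, formula \eqref{K} becomes
\begin{equation}\label{key}
\sigma\wedge\tilde\phi_I=d\tau\wedge(K_\xi^*-\mu)\phi_I .
\end{equation}

Let $w\in Z_x$. Evaluation at $w$ is nonzero on $\mc A^k(x)$, since this space generates $\Omega^k_{\log}$. It is singular, since $\om(w)=0$. It is an eigenvector by \eqref{key} with $\mu=\eta(w)(\xi)$.

By \eqref{ESV}, $H_a(x)=\mathbb H^k(W_x,\mc K)$. The Koszul complex $\mc K$ is exact outside $Z_x$. So restriction gives an isomorphism
\begin{equation}\label{split}
H_a(x)\cong\bigoplus_{p\in\eta(Z_x)}\mathbb H^k(O_p,\mc K).
\end{equation}
Consider the exact sequence of complexes
\[
0\to d\tau\wedge\mc K\to(\wedge^\bullet\mc T,\sigma\wedge)\to\mc K\to0 .
\]
Its connecting homomorphism is an endomorphism of $\mathbb H^k(\,\cdot\,,\mc K)$ that commutes with restriction to open sets. By \eqref{key}, on $W_x$ it sends the class of $\phi_I$ to the class of $(K_\xi^*-\mu)\phi_I$. Hence $K_\xi^*$ descends to $H_a(x)$ and preserves \eqref{split}.

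If $\mu\ne p(\xi)$, then $\sigma$ has no zeros on $O_p$. The middle complex is then exact on $O_p$, and $K_\xi^*-\mu$ is invertible on the summand of $p$. So $p(\xi)$ is the only eigenvalue of $K^*_\xi$ on that summand, for every $\xi$. The theorem follows.
\end{proof}

\subsection{Corollaries of Theorem \ref{main2}}
For a chain \eqref{chain} of flats of $\hat M(x)$, let $\Phi_i=\sum_{j\in G_i-G_{i-1}}a_j\log\ell_j$ be the master function of $G_i/G_{i-1}$. At a critical point $w_i$, its differential $d_x\Phi_i(w_i)\in X^*$ with respect to the parameters is well defined.

\begin{cor}\label{chains}
The points of $\Spec_{X,a}$ over $x$ are the sums $\sum_id_x\Phi_i(w_i)$. Here the chain satisfies $a(G_i)=0$ for all $i$, and $w_i\in U_{G_i/G_{i-1}}$ is a critical point of $\Phi_i$.
\end{cor}

\begin{proof}
Near the stratum of a chain,
\[
\tilde\om=\sum_{i<s}a(G_i)\,d\log u_i+\sum_{i}\sum_{j\in G_i-G_{i-1}}a_j\,d\log(\ell_j/\ell_{b_i}).
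\]
So $w=(w_1,\dots,w_s)$ lies in $Z_x$ exactly under the stated conditions, and then $\eta(w)$ is the stated sum.
\end{proof}

\begin{cor}\label{univ}
The set $\mc L=\{(x,p,a)\ |\ (x,p)\in\Spec_{X,a}\}$ is an irreducible variety, finite over $X^\circ\times\C^n$. The points that come from critical points in $U(x)$ are dense in it. Every irreducible component of every $\Spec_{X,a}$ is Lagrangian and projects onto $X^\circ$.
\end{cor}

\begin{proof}
The forms $d\log f_j$ generate $\Omega^1_{\log}$. So
\begin{equation}\label{Z}
\mc Z=\{(w,a)\in\mc W\times\C^n\ |\ \om(w)=0\}
\end{equation}
is a vector bundle over $\mc W$. It is proper over $X^\circ\times\C^n$, and $\mc L$ is its image. This proves the first two statements.

By Lemma \ref{neutral}, $\mc L$ projects onto $X^\circ\times B$, where $B$ is the linear space of weights for which the cone is neutral. Thus $\dim\mc L=\dim X+\dim B$, and every component of a fiber of $\mc L\to B$ has dimension at least $\dim X$. Being finite over $X^\circ$, it has dimension $\dim X$ and projects onto $X^\circ$.

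Near a general $x$, an eigenvalue $p(x)$ and the projector $\Pi(x)$ onto its root subspace are holomorphic. The operator-valued form $K=\sum L_C\,d\log f_C$ is closed and commutes with $\Pi$, while $d\Pi$ is off-diagonal with respect to $\Pi$. Hence $(\operatorname{rk}\Pi)\,dp=d\tr(\Pi K)=\tr(d\Pi\wedge K)=0$. So the component is Lagrangian.
\end{proof}

\section{Multiplicities}\label{s6}

We return to the assumptions of Section \ref{s4}. The {\it multiplicity} $m(\Lambda)$ of a component $\Lambda$ of $\Spec_a$ is the dimension of the root subspace at a general point of $\Lambda$.

\subsection{Formula for the multiplicities}
Let $N$ be a connected central arrangement with $a(N)=0$. Let $Z_N\subset W_N$ be the zero scheme of $\om\in H^0(\Omega^1_{\log})$, and put $h=c_1(\rho^*\mc O(1))$. Define
\begin{equation}\label{m}
m_a(N)=\int\frac{c(\Omega^1_{\log})}{1-h}\cap s(Z_N,W_N),
\end{equation}
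where $s$ denotes the Segre class \cite{F}.

\begin{thm}\label{main3}
For every component $\Lambda_F$ of $\Spec_a$, we have
\[
m(\Lambda_F)=\prod_Nm_a(N),
\]
where $N$ runs through the connected components of $M/F$. Moreover,
\[
\beta(N)\ \le\ \dim\Sing_aN\ \le\ m_a(N),
\]
and $m_a(N)=\beta(N)$ if and only if $\rho(Z_N)$ is finite.
\end{thm}

The proof occupies Sections \ref{sRed}--\ref{sIneq}. There we denote the given weight by $a^0$.

\subsection{Reduction to the zero section}\label{sRed}
Let $\mc L(M)$ be the closure in $\C^n\times Y^\perp\times\C^n$ of the set of triples $(x,p,a)$ with $p^J\ne0$ and $x-a/p\in Y$. By Corollary \ref{univ}, its part over $\C^n-\Delta$ is $\mc L$.

\begin{lem}\label{cons}
The dimension of the root subspace at $(x^0,p^0)\in\Spec_{a^0}$ is the number of critical points $w\in U(x^0)$ with $\eta(w)$ near $p^0$, for generic $a$ near $a^0$. The multiplicity $m(\Lambda)$ is the coefficient of $\Lambda$ in the intersection cycle $\mc L(M)\cdot\{a=a^0\}$.
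\end{lem}

\begin{proof}
By \eqref{dim}, the spaces $\Sing_a(x)$ form a vector bundle of rank $|\chi|$ near $(x^0,a^0)$. For generic $a$, there are $|\chi|$ critical points. They give distinct eigenvalues, since the functions $1/f_j$ separate points. So the first statement follows from continuity of the joint spectrum.

By the same argument, the dimension is the local degree of the finite projection of $\mc L$ to the $(x,a)$-space. This degree is the intersection multiplicity of $\mc L$ with $\{x=x^0,\,a=a^0\}$. Intersect first with $\{a=a^0\}$. A general point of $\Lambda$ lies on no other component, and $\Lambda$ is transversal to $\{x=x^0\}$ there. This gives the second statement.
\end{proof}

Fix a component $\Lambda_F$ and put $E=J-F$. The image $Q$ of $Y^\perp$ in $\C^E$ is the space of linear relations of $M/F$. Choose a linear map $\psi:\C^E\to\C^F$ with $(\psi(q),q)\in Y^\perp$ for all $q\in Q$. On the open set $p^F\ne0$, replace $(x,p)$ by the coordinates
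\[
y=x_F-a_F/p_F,\qquad p'=p_F-\psi(p_E)\in Y_F^\perp,\qquad x'=x_E+\psi^*y,\qquad p_E\in Q .
\]
The vector $x-a/p$ annihilates $Y^\perp$ if and only if $y$ annihilates $Y^\perp_F$ and $x'-a_E/p_E$ annihilates $Q$. So this part of $\mc L(M)$ is identified, compatibly with the projection to $a$, with an open subset of
\[
\operatorname{Ann}(Y_F^\perp)\times Y_F^\perp\times\C^F_{a}\times\prod_N\mc L(N).
\]
Here $L_F$ corresponds to $\{p_E=0,\ a=a^0\}$. By Corollary \ref{comp}, the zero section is a component of the characteristic variety of each family $N$. Intersection multiplicities are multiplicative in products. Hence $m(\Lambda_F)$ is the product of the multiplicities of these zero sections.

It remains to treat the case where $M=N$ is connected, $a^0(J)=0$, and $\Lambda$ is the zero section. We assume this in the next two subsections.

\subsection{Multiplicity of the zero section}
Let $x\notin\Delta$, and let $D_0\subset W_x$ be the divisor of the flat $\{0\}$. It is $W_M$, independently of $x$. It is covered by the charts with $b_1=0$. In such a chart, $I=\{b_2,\dots,b_{k+1}\}$ is a basis of $M$ and $1/f_{b_{i+1}}=u_1\cdots u_i$. All the functions $1/f_j$ are regular and divisible by the equation $u_1=1/f_{b_2}$ of $D_0$. On $D_0$, the quotients $1/(u_1f_j)$ are homogeneous coordinates of $\rho$. So the conormal bundle of $D_0$ is $\rho^*\mc O(1)$.

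Consider a point $w\in Z_x$ and its chain, as in Corollary \ref{chains}. If $0\notin G_1$, then $G_1$ is independent. Its master function has no critical points, because all $a^0_j\neq0$. So $G_1=F\cup0$ for a flat $F$. The functions $\Phi_i$, $i\geq2$, do not depend on $x$, and therefore $\supp\eta(w)=F$. Hence $\eta(w)=0$ if and only if $w\in D_0$.

Let $Z^0_x$ be the open and closed subscheme of $Z_x$ supported on $D_0$. For generic $a$, all zeros of $\om$ on $W_x$ lie in $U(x)$ and are simple. Apply Lemma \ref{cons} and conservation of number for the localized top Chern class \cite[Proposition 6.1, Sections 11.1 and 14.1]{F}. For general $x$, we get
\begin{equation}\label{loc}
m(\Lambda)=\int c(\Omega^1_{W_x}(\log D))\cap s(Z_x^0,W_x).
\end{equation}
We do not know that $Z_x^0$ lies in $D_0$ as a scheme. The next lemma replaces this property.

\begin{lem}\label{integral}
For general $x$, the ideal of $D_0$ is integral over the ideal of $Z^0_x$.
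\end{lem}

\begin{proof}
Restrict $\mc W$ to a dense open set of $x$ over which no other component of $\Spec_{a^0}$ meets the zero section. The zeros of $\om$ outside $D_0$ then form a closed subset, which we delete. In a chart as above, write
\[
\tilde\om=\sum_{i=1}^k\alpha_i\,d\log u_i+\sum_{j\in J}\eta_j\,dx_j .
\]
The ideal $\mc I=(\alpha_1,\dots,\alpha_k)$ restricts to the ideal of $Z_x^0$ on each fiber. Fixing $u$ means fixing the $f_i$, $i\in I$. Hence $\eta_j=a^0_j/f_j$ for $j\notin I$.

Take the normalized blow-up of $\mc I$. After shrinking the set of $x$ again, every component $R$ of the exceptional divisor dominates the $x$-space. Let $\nu$ be the order of vanishing along $R$. Then $\nu(u_1)>0$.

Near a general point of $R$, choose local coordinates that include $x_1,\dots,x_n$ and an equation $e$ of $R$. There each $u_i$ is a power of $e$ times a unit. Evaluate $d\tilde\om=0$ on the vector fields $\delta=e\,\der/\der e$ and $\der_j=\der/\der x_j$ of these coordinates:
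\[
\delta\eta_j=\sum_i\big(\der_j\alpha_i\cdot\delta\log u_i-\delta\alpha_i\cdot\der_j\log u_i\big).
\]
The right side has order at least $\nu(\mc I)$. For $j\notin I$ we have $\nu(\eta_j)>0$, so $\nu(\delta\eta_j)=\nu(\eta_j)$. Thus $\nu(1/f_j)\geq\nu(\mc I)$ for $j\notin I$.

Let $b=b_2$. In the fiber coordinates $(f_i)_{i\in I}$ we have
\[
\der\Phi/\der f_b=a^0_b/f_b+\sum_{j\notin I}c_j/f_j
\]
with constants $c_j$. The left side lies in $u_1\mc I$, since $f_b\,\der/\der f_b$ is an integer combination of the fields $u_i\,\der/\der u_i$. Therefore $\nu(u_1)=\nu(1/f_b)\geq\nu(\mc I)$.

This holds for all $R$, so $u_1$ is integral over $\mc I$ \cite[Section 9.6.A]{L}. An equation of integral dependence restricts to each fiber.
\end{proof}

By Lemma \ref{integral}, the schemes $Z^0_x$ and $Z^0_x\cap D_0$ have the same preimage in the normalized blow-up of $Z_x^0$. So they have the same Segre class in $W_x$ \cite[Proposition 4.2]{F}. Consider the residue sequence
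\[
0\to\Omega^1_{W_M}(\log D)\to\Omega^1_{W_x}(\log D)|_{D_0}\to\mc O_{D_0}\to0 .
\]
Its first two terms have the same Chern class. The residue of $\om$ is $-a^0(J)=0$, and $\om|_{D_0}$ is the form of the central arrangement $M$. Hence $Z^0_x\cap D_0=Z_M$ as schemes.

Finally, the class $c(TW)\cap s(Z,W)$ does not depend on the smooth variety $W$ containing $Z$ \cite[Example 4.2.6]{F}. The normal bundle of $D_0$ has Chern class $1-h$. So
\[
s(Z_M,W_x)=(1-h)^{-1}\cap s(Z_M,W_M).
\]
Substituting in \eqref{loc}, we obtain $m(\Lambda)=m_{a^0}(M)$.

\subsection{Comparison with the beta invariant}\label{sIneq}
By Theorem \ref{main1}, the eigenspace of $p=0$ is $\Sing_{a^0}M$. Together with Lemma \ref{neutral}, this gives the inequalities of Theorem \ref{main3}.

If $\rho(Z_M)$ is finite, then $h$ vanishes on $Z_M$. So \eqref{m} reduces to $\int c_{k-1}(\Omega^1_{\log})=(-1)^{k-1}\chi(U_M)=\beta(M)$.

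Let $\rho(Z_M)$ be infinite, and let $x^0$ be general. The hyperplane $\sum a_j^0x_j^0y_j=0$ contains $\rho(w)$ for some $w\in Z_M\subset D_0$. Near the point $(x^0,w,a^0)$ of the smooth variety $\mc Z$ of \eqref{Z}, we have
\[
a(J)=\sum_jx_ja_j/f_j=u_1\zeta,\qquad\text{where }\ \zeta=\sum_jx_ja_j/(u_1f_j).
\]
Indeed, the first equality is the relation $\sum t_i\,\der\Phi/\der t_i=0$ at ordinary critical points, and these are dense in $\mc Z$.

The function $\zeta$ is regular and vanishes at our point. On the smooth hypersurface $u_1=0$ of $\mc Z$, the variable $x$ is free and $\zeta$ is a nonzero linear function of $x$. So the hypersurface $\zeta=0$ is not contained in $u_1=0$. Thus there are arbitrarily close points of $\mc Z$ with $a(J)=0$ and $u_1\neq0$.

At such a point, the eigenvalue $\eta$ is close to $0$. It is nonzero, since its coordinate with index $b_2$ is $a_{b_2}u_1$. For the same $(x,a)$, the eigenvalue $0$ has multiplicity at least $\beta(M)$. By continuity of the spectrum, $m(\Lambda)\geq\beta(M)+1$. Theorem \ref{main3} is proved.\qed

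\subsection{Number of critical points}
Let $d_a(F)$ be the degree of the projection $L_F\to\C^n$. We put $d_a(F)=0$ if the projection is not dominant. For general $x$, the number $d_a(J)$ counts the critical points of $\Phi$ on $U(x)$. Summing the dimensions of the root subspaces gives the following.

\begin{cor}\label{count}
For $x\notin\Delta$ and every $a\in(\C^\times)^n$,
\[
|\chi(U(x))|=\sum_F d_a(F)\prod_Nm_a(N),
\]
where $F$ runs through the flats with $M/F$ neutral, and $N$ through the components of $M/F$.\qed
\end{cor}

This determines $d_a(J)$ recursively. The number $d_a(J)$ is also the degree of the gradient map of $\sum a_j\log p_j$ on $Y^\perp$. That degree was found in \cite{DPa} for positive integer weights, and in \cite{FP} for weights outside finitely many hyperplanes.

\subsection{Jordan blocks}
Let $M=(t_1,t_1,t_2,t_2,t_1+t_2,t_1+t_2)$ and $a=(1,-1,1,-1,1,-1)$. The form $\om$ of the central arrangement is zero, so $Z_M=W_M=\PP^1$. We have $\beta(M)=1$, $\dim\Sing_aM=2$ and $\deg h=2$. Hence $m_a(M)=3$.

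For every $x\notin\Delta$, the eigenvalue $p=0$ thus has a two-dimensional eigenspace and a root subspace of dimension at least three. The operators $K_j(x)$ are never simultaneously diagonalizable.

\subsection{The multiplicities are not combinatorial}
For $c\ne0,-1$, let
\[
M_c=(t_1-t_3,\ t_1,\ t_1+ct_3,\ t_2-t_3,\ t_2,\ t_2+t_3),\qquad a=(1,-2,1,1,-2,1).
\]
These six lines in $\PP^2$ have two triple points and nine double points. The matroid does not depend on $c$. We have $\beta(M_c)=4$ and $|\chi(U(x))|=8$ for $x\notin\Delta$. By \eqref{m}, $m_a(M_c)=4+h\cdot Z^1$, where $Z^1$ is the divisorial part of $Z_{M_c}$.

No boundary divisor lies in $Z_{M_c}$. Indeed, the lines and the double points have nonzero weights. On the divisor of a triple point, $\om$ restricts to a form with nonzero residues. On the complement,
\[
\Phi=\log\big((1-t_3/t_1)(1+ct_3/t_1)(1-t_3^2/t_2^2)\big),
\]
and $\der\Phi/\der t_2$ vanishes only for $t_3=0$. On this line, $\der\Phi/\der t_3=(c-1)/t_1$. So $Z^1=0$ for $c\neq1$.

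For $c=1$, we have $\Phi=-t_3^2(t_1^{-2}+t_2^{-2})+O(t_3^4)$. So $Z^1$ is the strict transform of the line $t_3=0$, with multiplicity one. The degree of $h$ on it is $1$. Therefore
\[
m_a(M_c)=4\quad\text{for }c\ne1,\qquad\quad m_a(M_1)=5 .
\]
For every $c$, the components of $\Spec_a$ are $\Lambda_J$ and the zero section. The multiplicity of the zero section changes with $c$, although the matroid and the weights stay the same. Accordingly, a general member of the family has four critical points for $c\ne1$ and three for $c=1$.

\end{document}
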